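# Higher integrability for parabolic systems with generalized Orlicz growth: large gaps and no regularity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove gradient higher integrability for parabolic systems with generalized Orlicz growth $\varphi(x,t,s)$. We remove the restriction $q<p+2\min\{p/n,1\}$ from the theorem of Hästö and Ok, which they left as an open problem. We also replace their intrinsic (A1) condition by a weaker condition in the space variable alone, so that $\varphi$ may be merely measurable in time. For double phase systems we obtain higher integrability of every weak solution when $q-p<\min\{\alpha,2(p+\alpha)/n\}$. The best previous bound was $q-p\le 2\alpha/(n+2)$.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and write $z=(x,t)\in\Omega_T=\Omega\times(0,T)$. We consider $u:\Omega_T\to\mathbb R^N$ solving

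$$
\partial_tu=\operatorname{div}A(z,u,Du),\qquad |A(z,v,\xi)|\le\Lambda\frac{\varphi(z,|\xi|)}{|\xi|},\qquad \langle A(z,v,\xi),\xi\rangle\ge\frac{\varphi(z,|\xi|)}{\Lambda},\tag{1.1}
$$

with $A(z,v,0)=0$. The function $\varphi$ is measurable in $z$. For some $\frac{2n}{n+2}<p\le q<\infty$ and all $s\ge0$, $\theta\ge1$, it satisfies

$$
L^{-1}\le\varphi(z,1)\le L,\qquad L^{-1}\theta^p\varphi(z,s)\le\varphi(z,\theta s)\le L\theta^q\varphi(z,s).\tag{1.2}
$$

These are the conditions (A0), (aInc)$_p$ and (aDec)$_q$. As in [HO, Remark 2.4], we take $\varphi(z,\cdot)$ to be continuous and strictly increasing.

A *weak solution* is a distributional solution $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc})\cap L^1_{\rm loc}(0,T;W^{1,1}_{\rm loc})$ with

$$H:=\varphi(\cdot,|Du|)\in L^1_{\rm loc}(\Omega_T).$$

We write $Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$, and $(f)_E$ for the mean of $f$ over $E$.

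### 1.2 Previous results

Higher integrability is due to Kinnunen and Lewis [KL] for $\varphi=s^p$, and to Bögelein and Duzaar [BD] for $\varphi=s^{p(z)}$ with $p$ log-Hölder continuous in space and time.

For general $\varphi$, Hästö and Ok [HO] use the cylinders

$$Q^\lambda_\rho(z_0)=B_\rho(x_0)\times\{|t-t_0|<\rho^2\varphi^{-1}(z_0,\lambda)^2/\lambda\}.$$

Their *intrinsic (A1) condition* requires a constant $\beta_0\in(0,1]$ with the following property. If $Q=Q^\lambda_\rho(z_0)\Subset\Omega_T$ and $1\le\lambda\le|Q|^{-1}$, then $\varphi(z,\beta_0s)\le\varphi(z',s)$ whenever $z,z'\in Q$ and $\varphi(z',s)\in[1,|Q|^{-1}]$. Under this condition and

$$q<p+2\min\{p/n,1\},\tag{1.3}$$

they prove $H\in L^{1+\varepsilon}_{\rm loc}$, with the estimate (1.4) below. They leave open whether (1.3) can be removed [HO, Remark 1.7]; see also [KOS].

For double phase growth $\varphi=s^p+a(z)s^q$ with $a\in C^{\alpha,\alpha/2}$, the best known ranges are as follows.

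| Extra assumption on $u$ | Range | Source |
|---|---|---|
| none, $p\ge2$ | $q-p\le\frac{2\alpha}{n+2}$ | [KKM], [KKS] |
| none, $p<2$ | $q-p\le\alpha(\frac p2-\frac n{n+2})$ | [KS], [HO] |
| $L^\infty_tL^m_x$, $p\ge2$ | $q-p\le\frac{m\alpha}{n+m}$ | [KO1], [KOS] |
| bounded, $p\ge2$ | $q-p\le\alpha$ | [KO1], [CGK] |
| $C^{\gamma,\gamma/q}$, $p\ge2$ | $q-p\le\frac{q\alpha}{q-2\gamma}$ | [SS] |
| $C^{\gamma,\gamma/2}$, $Du\in L^q$, $p\ge2$ | $q-p\le\frac{\alpha}{1-\gamma}$ and $q<p+1$ | [Oh1] |

Singular versions of the third and fourth rows are in [KO2], and Orlicz versions are in [KOS]. For scalar equations there are also local boundedness theorems [KO3], but solutions of the systems (1.1) can be unbounded.

All these higher integrability results assume regularity of $\varphi$ in time. Oh [Oh2] treats measurable $a=a(t)$ for the model system with $p\ge2$ and $Du\in L^q$. His method differentiates the system, which is not possible for (1.1).

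### 1.3 New results

By *the data* we mean $n,N,p,q,L,\Lambda$. Our first theorem solves the problem of Hästö and Ok.

**Theorem 1.** *Assume (1.1), (1.2) and intrinsic (A1), with no upper bound on $q$. There are $\varepsilon,C>0$, depending only on the data and $\beta_0$, such that every weak solution satisfies*

$$
(H^{1+\varepsilon})_{Q_r}\le C\Big[(\mathcal D^-)^{-1}\big((H+1)_{Q_{2r}}\big)\Big]^\varepsilon (H)_{Q_{2r}}\tag{1.4}
$$

*whenever $Q_{2r}\Subset\Omega_T$ and $\int_{Q_{2r}}(H+1)\le1$. Here $(\mathcal D^-)^{-1}$ is the left inverse of $\mathcal D^-=\inf_{z\in Q_{2r}}\mathcal D(z,\cdot)$, where*

$$\mathcal D(z,\lambda)=\min\{\varphi^{-1}(z,\lambda)^2,\ \lambda^{(n+2)/2}\varphi^{-1}(z,\lambda)^{-n}\}.$$

For higher integrability itself, much less than intrinsic (A1) is needed. For $\kappa>0$, consider the following condition, required for a.e. $t$:

$$
\varphi(x,t,s)\le L\varphi(y,t,s)\quad\text{whenever }x,y\in\Omega\text{ and }1\le s\le|x-y|^{-\kappa}.\tag{S$_\kappa$}
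$$

It does not compare different times, and it becomes weaker as $\kappa$ decreases. Intrinsic (A1) implies (S$_\kappa$) locally with $\kappa=\frac{n+2}2$; see Section 5.

**Theorem 2.** *Assume (1.1), (1.2) and (S$_\kappa$) with $\kappa>1$. Let $2\le m<\infty$, and let $u$ be a weak solution in $L^\infty_{\rm loc}(0,T;L^m_{\rm loc})$, which is automatic for $m=2$. If*

$$(q-p)\Big(\frac nm-\kappa\Big)<p,\tag{1.5}$$

*then $H\in L^{1+\varepsilon}_{\rm loc}(\Omega_T)$, where $\varepsilon>0$ depends only on the data, $\kappa$ and $m$. In particular, if $\kappa>1$ and $\kappa\ge n/2$, this holds for every weak solution and every $q$.*

Theorem 2 rests on part (i) of the next result.

**Theorem 3.** *Assume (1.1), (1.2) and (S$_\kappa$), and let $u$ be a weak solution.*

*(i) Let $1<\kappa\le\frac{n+2}2$. There are $\varepsilon_0,C>0$, depending only on the data and $\kappa$, such that for $0<\varepsilon\le\varepsilon_0$, $r\le1$ and $Q_{2r}\Subset\Omega_T$,*

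$$\int_{Q_r}H|Du|^\varepsilon\,dz\le C\int_{Q_{2r}}H\Big(1+\frac{|u|}r\Big)^{\frac{\varepsilon\kappa}{\kappa-1}}dz.\tag{1.6}$$

*(ii) Let $0<\kappa\le1$, and suppose that for a.e. $t$,*

$$|u(x,t)-u(y,t)|\le K|x-y|^{1-\kappa}\qquad(x,y\in\Omega).\tag{1.7}$$

*Then $H\in L^{1+\varepsilon}_{\rm loc}$, where $\varepsilon>0$ depends only on the data, $\kappa$ and $K$.*

**Corollary 4.** *Let $\varphi=s^p+a(z)s^q$ with $\frac{2n}{n+2}<p<q$. Suppose that $a\ge0$ is bounded and measurable, and that $a(x,t)\le C(a(y,t)+|x-y|^\alpha)$ for some $\alpha>0$. A weak solution of (1.1) satisfies $H\in L^{1+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$ in each of these cases:*

1. *$q-p<\min\{\alpha,\frac{2(p+\alpha)}n\}$, with no further assumption on $u$;*
2. *$u\in L^\infty_tL^m_x$ with $m\ge2$, and $q-p<\min\{\alpha,\frac{m(p+\alpha)}n\}$;*
3. *$u$ is bounded and $q-p\le\alpha$;*
4. *$u\in L^\infty_tC^{0,\gamma}_x$ with $0<\gamma<1$, and $q-p\le\frac\alpha{1-\gamma}$.*

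*The conclusion also holds for $\varphi=s^{p(x,t)}$, provided that $\frac{2n}{n+2}<\inf p\le\sup p<\infty$ and that $p$ is measurable in $t$ and log-Hölder continuous in $x$, uniformly in $t$.*

For homogeneous systems, cases 1 and 2 strictly enlarge the first three ranges in the table, even when $a\in C^{\alpha,\alpha/2}$. For example, if $n=3$, $p=2$ and $\alpha=1$, the range $q\le12/5$ becomes $q<3$. Case 4 removes the restriction $q<p+1$, answering a question in [Oh1, Remark 1.4]. It also removes the assumption $Du\in L^q$.

The bound $\alpha$ in case 1 cannot be increased when $p<n$. Indeed, for $q>p+\alpha$, Balci, Diening and Surnachev [BDS] construct minimizers without higher integrability, and these are stationary solutions. So case 1 is optimal up to the endpoint when $p<n\le2+2p/\alpha$. A bound depending on the dimension is also necessary.

**Proposition 5.** *Let $\frac{2n}{n+2}<p<n-1$, $0<\alpha\le1$ and $q-p>\frac{p(p+\alpha)}{n-1-p}$. There are $0\le a\in C^{0,\alpha}$ and a stationary scalar weak solution of*

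$$\partial_tu=\operatorname{div}\big(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du\big)$$

*such that $Du\notin L^{p+\varepsilon}_{\rm loc}$ for every $\varepsilon>0$.*

For $p=2$, this threshold is $2(2+\alpha)/(n-3)$, against $2(2+\alpha)/n$ in case 1. We do not determine the exact threshold, nor do we settle the endpoint $q=p+\alpha$ for unbounded solutions.

### 1.4 Method

We follow the stopping-time scheme of [KL], with three changes.

- We use level sets of $|Du|$. At level $s$ we measure time by the clock $\int s^{-2}\varphi(x_0,t,s)\,dt$. This removes the need for time regularity.
- We use an interpolation inequality on time slices that compares values of $\varphi$ separately at each dyadic scale. This removes (1.3).
- At level $s$ we truncate $u$ at height $s^{1-1/\kappa}$. The error is the energy on the set where $|u|$ is large, and it decays like a power of $s$. This allows smaller $\kappa$.

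Several tools are borrowed. Mollification in space alone comes from the existence theory of Bulíček, Gwiazda and Skrzeczkowski [BGS]. Time-dependent weighted means come from Giaquinta and Struwe [GS]. Lemma 2.2 uses Hedberg's splitting into large and small scales. Condition (S$_\kappa$) is a slicewise version of the elliptic (A1)-type conditions in [HHT].

## 2. Estimates on time slices

From now on we assume (1.1) and (1.2), and in Sections 2–4 also (S$_\kappa$). Note that $p>1$. Put $F=A(z,u,Du)$, so that $|F||Du|\le\Lambda H$ and $\langle F,Du\rangle\ge H/\Lambda$.

For $\sigma\ge0$, $0<\theta\le1$ and $0\le\zeta\le1$ we have the Young inequality

$$\zeta^{q-1}|F|\sigma\le\Lambda\theta\zeta^qH+C\theta^{1-q}\varphi(z,\sigma).\tag{2.1}$$

This is clear if $\zeta=0$ or $\sigma\le\theta\zeta|Du|$. Otherwise (1.2) gives $|F|\le\Lambda L^2(\theta\zeta)^{1-q}\varphi(z,\sigma)/\sigma$. In particular, $F\in L^1_{\rm loc}$.

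In the next two lemmas we fix a time at which (S$_\kappa$) holds and omit it from the notation. Let $B\subset\Omega$ be a ball of radius $\rho$, and put $\varphi_B^-(s)=\inf_{y\in B}\varphi(y,s)$.

**Lemma 2.1.** *For $x\in B$, $s\ge1$ and $0\le f\in L^1(B)$,*

$$\varphi(x,s)\le C\max\{1,s\rho^\kappa\}^{q-p}\varphi_B^-(s),\tag{2.2}$$

$$\varphi_B^-\big((f)_B\big)\le C\big[(\varphi(\cdot,f)^{1/p})_B\big]^p\le C(\varphi(\cdot,f))_B.\tag{2.3}$$

*Moreover, if $0\le\sigma\le K\min\{\rho^{-\kappa},(f)_B\}$, then*

$$\varphi(x,\sigma)\le C_K\Big(1+\big[(\varphi(\cdot,f)^{1/p})_B\big]^p\Big).\tag{2.4}$$

*Proof.* Let $s_0=\max\{1,(2\rho)^{-\kappa}\}$. For $s\le s_0$, (2.2) follows from (S$_\kappa$) or from $\varphi(\cdot,1)\approx1$. For $s>s_0$ and $y\in B$,

$$\varphi(x,s)\le C(s/s_0)^q\varphi(y,s_0)\le C(s/s_0)^{q-p}\varphi(y,s).$$

For (2.3), let $\ell=(f)_B>0$. On $\{f\ge\ell/2\}$ we have $\varphi(\cdot,f)^{1/p}\ge c(f/\ell)\varphi_B^-(\ell)^{1/p}$. This set carries at least half of $\int_Bf$, so integration gives the first inequality. The second is Hölder's inequality.

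Finally, (2.4) is trivial for $\sigma\le1$, and follows from (2.2) and (2.3) for $\sigma>1$. ∎

Fix $\zeta_0\in C_c^\infty(B_1)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_{1/2}$. For $B=B_\rho(x_0)$ set

$$\chi_B(x)=\zeta_0\Big(\frac{x-x_0}\rho\Big)^q,\qquad [w]_B=\frac{\int w\chi_B\,dx}{\int\chi_B\,dx}.$$

We measure oscillation by

$$\omega(w,B)=\sup\Big\{\Big|\int w\psi\,dx\Big|:\ \psi\in C_c^1(B),\ \int\psi\,dx=0,\ |\nabla\psi|\le\rho^{-n-2}\Big\}.$$

Such $\psi$ satisfy $|\psi|\le\rho^{-n-1}$. With the Poincaré inequality, this gives

$$\omega(w,B)\le C\rho^{-1}\big(|w-(w)_B|\big)_B\le C(|Dw|)_B.\tag{2.5}$$

**Lemma 2.2.** *Let $w\in W^{1,1}(B;\mathbb R^N)$ satisfy $\omega(w,B')\le K(\rho')^{-\kappa}$ for every ball $B'\subset B$, where $\rho'$ is the radius of $B'$. Then for each $\theta\in(0,1)$,*

$$\int_B\varphi\Big(x,\frac{|w-[w]_B|}\rho\Big)dx\le\theta\int_B\big(1+\varphi(x,|Dw|)\big)dx+C_{\theta,K}\int_B\varphi\big(x,\omega(w,B)\big)dx.$$

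*Proof.* Let $x\in B$ be a Lebesgue point of $w$. The balls $B^j=x+2^{-j}(B-x)$, $j\ge0$, are nested and contain $x$. Hence $[w]_{B^j}\to w(x)$.

Using differences of the normalized weights as test functions in the definition of $\omega$, we get

$$|[w]_{B^{j+1}}-[w]_{B^j}|\le C2^{-j}\rho\,\omega(w,B^j),\qquad |[w]_{B^k}-[w]_B|\le C_k\rho\,\omega(w,B).$$

Thus, for every $k\ge1$,

$$\frac{|w(x)-[w]_B|}\rho\le C_k\,\omega(w,B)+C2^{-k}\sup_j\omega(w,B^j).$$

By the hypothesis and (2.5), we may apply (2.4) on $B^j$ with $\sigma=\omega(w,B^j)$ and $f=|Dw|$. With $\mathcal M$ the uncentered maximal operator, this yields

$$\varphi\Big(x,\frac{|w(x)-[w]_B|}\rho\Big)\le C_k\varphi(x,\omega(w,B))+C_K2^{-kp}\Big(1+\mathcal M\big(1_B\varphi(\cdot,|Dw|)^{1/p}\big)(x)^p\Big).$$

Integrate over $B$, use the boundedness of $\mathcal M$ on $L^p$, and choose $k$ large. ∎

**Lemma 2.3.** *Let $u\in L^\infty_{\rm loc}(0,T;L^m_{\rm loc})$ be a weak solution, and assume (1.5). Then $|u|^\delta\varphi(\cdot,|u|)\in L^1_{\rm loc}$ for some $\delta=\delta(n,p,q,\kappa,m)>0$.*

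*Proof.* By (1.5), we can choose $\delta\in(0,1)$ so small that

$$\nu:=(1-\delta)p-(q-p)\Big(\delta+\frac nm-\kappa\Big)_+-\delta\Big(\delta+\frac nm\Big)>0.$$

Let $(x,t)$ range over a compact subset of $\Omega_T$. In this proof, constants may depend on that set and on $u$. Fix a small $r_0\le1$, and put

$$r_j=2^{-j}r_0,\qquad B^j=B_{r_j}(x),\qquad e_j=r_j^{-\delta}\,|(u(t))_{B^{j+1}}-(u(t))_{B^j}|.$$

Then $|u(x,t)|\le C+C\sup_je_j$ almost everywhere. The inequalities of Hölder and Poincaré give

$$e_j\le Cr_j^{-\delta-n/m},\qquad e_j\le Cr_j^{1-\delta}(|Du(t)|)_{B^j}.$$

By the second bound, (1.2) and (2.3), we have $\varphi^-_{B^j}(e_j)\le Cr_j^{(1-\delta)p}(H(t))_{B^j}$. If $e_j\ge1$, the first bound and (2.2) then give

$$e_j^\delta\varphi(x,t,e_j)\le Cr_j^\nu(H(t))_{B^j}.$$

Consequently

$$|u|^\delta\varphi(x,t,|u|)\le C+C\sum_{j\ge0}r_j^\nu\,(H(t))_{B_{r_j}(x)}.$$

The right side is integrable by Fubini's theorem. ∎

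## 3. Energy estimates

In this section $u$ is a weak solution, and we assume that $\kappa\ge1$ or that (1.7) holds.

**Lemma 3.1 (chain rule).** *Let $\eta\in C^2(\mathbb R^N)$ have bounded Hessian $\eta''$. Suppose that $\eta'$ is bounded or that $\varphi(\cdot,|u|)\in L^1_{\rm loc}$. Then for all $\psi\in C_c^1(\Omega_T)$,*

$$\int\eta(u)\,\partial_t\psi\,dz=\int\big\langle F,D(\psi\,\eta'(u))\big\rangle\,dz.\tag{3.1}$$

*Proof.* First let $\eta'$ be bounded. A subscript $h$ denotes convolution in $x$ with an even standard mollifier of small radius $h$. We have $\partial_tu_h=\operatorname{div}F_h\in L^1_{\rm loc}$, so the Sobolev chain rule gives

$$\int\eta(u_h)\,\partial_t\psi\,dz=\int\langle F,G^h\rangle\,dz,\qquad v^h=\psi\,\eta'(u_h),\quad G^h=(Dv^h)_h.$$

With $C$ independent of $h$,

$$|G^h(x,t)|\le Ch^{-1}\operatorname*{osc}_{B_h(x)}v^h(t)\le Ch^{-\kappa},\qquad |G^h(x,t)|\le C(1+|Du(t)|)_{B_{2h}(x)}.$$

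The first estimate uses the boundedness of $v^h$ if $\kappa\ge1$, and (1.7) otherwise. By (2.1) and (2.4),

$$|F||G^h|\le C\big(1+H+(H(t))_{B_{2h}(x)}\big).$$

The right side converges in $L^1_{\rm loc}$ as $h\to0$, so the functions $\langle F,G^h\rangle$ are uniformly integrable. Also $G^h\to D(\psi\eta'(u))$ in $L^1$. Vitali's convergence theorem gives (3.1).

Now suppose instead that $\varphi(\cdot,|u|)\in L^1_{\rm loc}$. Apply the first case to $\eta_k(y)=\eta(y)\vartheta(|y|/k)$. Here and below, $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$. Uniformly in $k\ge1$,

$$|\eta_k|\le C(1+|y|^2),\qquad|\eta_k'|\le C(1+|y|),\qquad|\eta_k''|\le C.$$

Since $|F||u|\in L^1_{\rm loc}$ by (2.1), dominated convergence applies. ∎

**Lemma 3.2.** *Under the assumptions of Theorem 2, $H|u|^\delta\in L^1_{\rm loc}$ for some $\delta>0$ depending only on the data, $\kappa$ and $m$.*

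*Proof.* The parabolic Sobolev embedding gives $u\in L^{p(n+2)/n}_{\rm loc}$, and $p(n+2)/n>2$. Decrease the $\delta$ of Lemma 2.3 so that $2+\delta\le p(n+2)/n$ and $\delta\le1/(2\Lambda^2)$. For $k\ge1$ let

$$h_k(\sigma)=\Big(\frac{1+\sigma^2}{1+\sigma^2/k}\Big)^{\delta/2},\qquad\eta(y)=\int_0^{|y|}\sigma h_k(\sigma)\,d\sigma.$$

The function $h_k$ is bounded, and $0\le\sigma h_k'\le\delta h_k$. Hence $\eta''$ is bounded, and

$$\langle F,\eta''(u)Du\rangle\ge(\Lambda^{-1}-\delta\Lambda)\,h_k(|u|)H\ge\frac{h_k(|u|)H}{2\Lambda}.$$

Use (3.1) with $\psi=\zeta^q$, where $\zeta\in C_c^\infty(\Omega_T)$ and $0\le\zeta\le1$. The term containing $\nabla\psi$ is at most $C\int h_k(|u|)\zeta^{q-1}|F||u|$. Estimating it by (2.1) and absorbing, we obtain

$$\int h_k(|u|)H\zeta^q\,dz\le C_\zeta\int_{\operatorname{supp}\zeta}(1+|u|)^\delta\big(|u|^2+\varphi(z,|u|)\big)dz<\infty.$$

Now let $k\to\infty$. ∎

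Call $t$ *regular* if it is a Lebesgue point of $t\mapsto u(t)\in L^2_{\rm loc}(\Omega)$, if $u(t)\in W^{1,1}_{\rm loc}$ and $H(t)\in L^1_{\rm loc}$, and if the hypotheses made for a.e. time hold at $t$. Almost every time is regular.

For $0<M<\infty$ define

$$\Gamma(y)=y\,\vartheta(|y|/M),\qquad w=\Gamma(u),\qquad g=H\,1_{\{|u|>M\}}.$$

Then $|\Gamma|\le2M$, $|\Gamma'|\le C$ and $|\Gamma''|\le C/M$. In particular $|Dw|\le C|Du|$. When $\varphi(\cdot,|u|)\in L^1_{\rm loc}$ we also allow $M=\infty$, meaning $\Gamma(y)=y$, $w=u$ and $g=0$.

**Lemma 3.3.** *Let $B\Subset\Omega$ be a ball of radius $\rho$, let $t_1<t_2$ be regular, and put $Z=B\times(t_1,t_2)$. With $C$ depending only on the data,*

$$|\omega(w(t_2),B)-\omega(w(t_1),B)|\le C\rho^{-n-2}\int_Z\Big(|F|+\frac\rho MH\Big)dz,\tag{3.2}$$

$$\int_{t_1}^{t_2}\!\!\int_{\frac12B}H\le C\int_B|w(t_1)-(w(t_1))_B|^2dx+C\int_Z\Big[\varphi\Big(z,\frac{|w-[w(t)]_B|}\rho\Big)+g\Big]dz.\tag{3.3}$$

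*Proof.* Let $\psi\in C_c^1(B)$, and let $\eta$ be a component of $\Gamma$ or $\eta=|\Gamma|^2/2$. By Lemma 3.1, the function $t\mapsto\int\eta(u)\psi\,dx$ agrees at regular times with a locally absolutely continuous function. Its derivative is $-\int\langle F,D(\psi\eta'(u))\rangle dx$. In particular,

$$\Big|\frac d{dt}\int w\psi\,dx\Big|\le C\int\big(|F||\nabla\psi|+M^{-1}H|\psi|\big)dx,$$

which gives (3.2).

Next put $\bar w(t)=[w(t)]_B$ and

$$Y(t)=\frac12\int|w-\bar w|^2\chi_B\,dx=\frac12\int|w|^2\chi_B\,dx-\frac12|\bar w|^2\int\chi_B\,dx.$$

Differentiating the last expression gives

$$Y'=-\int\Big\langle F,D\big[\chi_B\,\Gamma'(u)^{\top}(w-\bar w)\big]\Big\rangle dx.$$

On $\{|u|\le M\}$ we have $D[\Gamma'(u)^\top(w-\bar w)]=Du$. Elsewhere this gradient is bounded by $C|Du|$, because $|w-\bar w|\le4M$. Therefore

$$Y'+\frac1\Lambda\int H\chi_B\,dx\le C\int|F||w-\bar w||\nabla\chi_B|\,dx+C\int_Bg\,dx.$$

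Since $|\nabla\chi_B|\le C\rho^{-1}\chi_B^{(q-1)/q}$, we can apply (2.1) and absorb the term containing $H$. Then integrate in time. We have $Y(t_2)\ge0$, and $\bar w$ minimizes $c\mapsto\int|w-c|^2\chi_B$. This gives (3.3). ∎

## 4. The level-set argument

**Proposition 4.1.** *Let $u$ be a weak solution, $r\le1$ and $Q_{2r}\Subset\Omega_T$. Assume (S$_\kappa$) and one of the following:*

- *(a) $1<\kappa\le\frac{n+2}2$;*
- *(b) $0<\kappa\le1$ and (1.7) holds;*
- *(c) $\kappa=\frac{n+2}2$ and $\int_{Q_{2r}}H\le K$.*

*There is $\varepsilon_0>0$, depending only on the data, $\kappa$ and, in cases (b) and (c), $K$, such that for $0<\varepsilon\le\varepsilon_0$,*

$$\int_{Q_r}H|Du|^\varepsilon\,dz\le C_r\int_{Q_{2r}}H(1+W)\,dz.$$

*Here $W=|u|^{\varepsilon\kappa/(\kappa-1)}$ in case (a), and $W=0$ otherwise. The constant $C_r$ depends on the same quantities as $\varepsilon_0$, and on $r$.*

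*Proof.* Constants denoted $C$ depend only on the same quantities as $\varepsilon_0$. For a level $s\ge1$, put

$$R=s^{-1/\kappa},\qquad M=\begin{cases}sR=s^{1-1/\kappa}&\text{in case (a)},\\ \infty&\text{in cases (b) and (c)},\end{cases}$$

and define $w$ and $g$ as in Section 3. The choice $M=\infty$ is allowed: in case (b) $u$ is locally bounded, and in case (c) Lemma 2.3 applies with $m=2$.

Since $\kappa\le\frac{n+2}2$ and $p>\frac{2n}{n+2}$, we have

$$\beta:=\min\{1/\kappa,\ p-2+2/\kappa\}>0.$$

Put $d_s=40L^2s^{-\beta}$, and fix $r\le r_1<r_2\le2r$.

**Step 1: the clock.** Let $z_0=(x_0,t_0)\in Q_{r_2}$ satisfy $\operatorname{dist}(z_0,\partial Q_{r_2})>d_s$. Define

$$b(t)=s^{-2}\big(\varphi(\cdot,t,s)\big)_{B_{4R}(x_0)}\quad\text{for }0<t<T,$$

and $b(t)=s^{p-2}$ for other $t$. Set

$$\tau(t)=\int_0^tb(t')\,dt',\qquad d\mu=s^2b(t)\,dz.$$

These objects do not depend on $t_0$. We have $L^{-2}s^{p-2}\le b\le L^2s^{q-2}$, so $\tau$ is a bi-Lipschitz bijection of $\mathbb R$. By (2.2),

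$$\varphi(z,s)\approx s^2b(t)\quad\text{for }x\in B_{4R}(x_0)\text{ and regular }t.\tag{4.1}$$

For $z=(x,t)$ define

$$P_\rho(z)=B_\rho(x)\times\{t':|\tau(t')-\tau(t)|<\rho^2\}.$$

Then, with $c_n=2|B_1|$,

$$\mu(P_\rho(z))=c_ns^2\rho^{n+2}.\tag{4.2}$$

In the coordinates $(x,\tau)$ these sets are ordinary parabolic cylinders, and $\mu$ is a multiple of Lebesgue measure. So the differentiation theorem and the $5r$-covering lemma hold for them.

Write $S_j=P_{jR}(z_0)$. The Euclidean diameter of $S_4$ is at most $8R+32L^2R^2s^{2-p}\le d_s$. Hence $S_4\subset Q_{r_2}$.

By (1.2), $(|Du|/s)^p\le1+LH/\varphi(z,s)$. Thus, for a ball $B\subset B_{4R}(x_0)$, a regular time $t$ and $K'\ge1$,

$$(H(t))_B\le K's^2b(t)\quad\Longrightarrow\quad(|Du(t)|^p)_B\le CK's^p.\tag{4.3}$$

**Step 2: oscillation at all times.** Suppose that $P=P_\rho(z)=B\times I\subset S_4$ and $\int_PH\le K'\mu(P)$, where $K'\ge1$. We claim that

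$$\omega(w(t),B)\le CK's\quad\text{for all regular }t\in I.\tag{4.4}$$

Some regular time in $I$ satisfies the hypothesis of (4.3), and (2.5) gives the bound at that time. By (2.1) we have $|F|\le Cs^{-1}(H+\varphi(z,s))$, and also $\rho/M\le4/s$. So the right side of (3.2) is at most $CK'\rho^{-n-2}s^{-1}\mu(P)\le CK's$. This proves (4.4).

**Step 3: the initial scale.** In Steps 3–5 we assume $\operatorname{dist}(z_0,\partial Q_{r_2})>2d_s$. We claim that there is a constant $K_0\ge1$ such that

$$\omega(w(t),B_\rho(x))\le K_0\rho^{-\kappa}\quad\text{if }(x,t)\in S_2,\ t\text{ is regular and }B_\rho(x)\subset B_{2R}(x_0),\tag{4.5}$$

and

$$\int_{S_2}H\le K_0\Big(\mu(S_2)+\int_{S_4}g\Big).\tag{4.6}$$

In case (a), (2.5) bounds the left side of (4.5) by $CM/\rho=CR^{1-\kappa}/\rho\le C\rho^{-\kappa}$, since $\kappa>1$ and $\rho\le2R$. In case (b), (4.5) follows from (2.5) and (1.7).

In both of these cases, the oscillation of $w(t)$ on $B_{4R}(x_0)$ is at most $CR^{1-\kappa}=CsR$. Apply (3.3) on that ball, and let $t_1,t_2$ tend to the ends of the time interval of $S_2$. By (4.1) and (4.2), this gives (4.6).

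In case (c), $s^2R^{n+2}=1$, so (4.6) follows from $\int_{Q_{2r}}H\le K$. For (4.5), apply Steps 1 and 2 with center $(x,t)$ and level $s'=(\rho/2)^{-\kappa}\ge s$. This is allowed because $\operatorname{dist}((x,t),\partial Q_{r_2})>d_s\ge d_{s'}$. At level $s'$, the cylinder of radius $\rho$ has measure $2^{n+2}c_n$ by (4.2), and the integral of $H$ over it is at most $K$. Since $w=u$ at every level, (4.4) gives $\omega(u(t),B_\rho(x))\le Cs'$, as required.

**Step 4: a reverse inequality.** Set $K_1=3\cdot20^{n+2}K_0$. Suppose that $P=P_{2\rho}(z)=B\times I\subset S_2$ and

$$\int_{P_\rho(z)}H=K_1\mu(P_\rho(z)),\qquad\int_PH\le K_1\mu(P).\tag{4.7}$$

We claim that, for a constant $\delta_0\in(0,1)$,

$$\mu(P)\le C\int_PG_s\,dz,\qquad G_s:=\frac{\varphi(z,s)}s|Du|\,1_{\{|Du|>\delta_0s\}}+g.\tag{4.8}$$

Let

$$e=\frac1{\mu(P)}\int_P\frac{|Du|}s\,d\mu,$$

which is positive by (4.7). Equip $I$ with the probability measure $b\,dt/(8\rho^2)$. The part of $I$ preceding $P_\rho(z)$ has probability $3/8$. By Chebyshev's inequality, it contains a regular time $t_1$ with

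$$(H(t_1))_B\le8K_1s^2b(t_1),\qquad(|Du(t_1)|)_B\le8es.$$

Let $p_*=\frac{2n}{n+2}\in[1,p)$, and define $\nu\in(0,1]$ by $1/p_*=\nu+(1-\nu)/p$. The Sobolev–Poincaré inequality, Hölder's inequality and (4.3) give

$$\int_B|w(t_1)-(w(t_1))_B|^2dx\le C\rho^{n+2}\big[(|Du(t_1)|^{p_*})_B\big]^{2/p_*}\le Ce^{2\nu}\mu(P).\tag{4.9}$$

By (4.4), $\omega(w(t),B)\le Cs$ for all regular $t\in I$. Hence (1.2), (4.1) and (2.5) imply that, almost everywhere on $P$,

$$\varphi\big(\cdot,\omega(w(t),B)\big)\le C\varphi(\cdot,s)\frac{\omega(w(t),B)}s\le Cs\,b(t)\,(|Du(t)|)_B.$$

The integral of the right side over $P$ is $Ce\mu(P)$. Also $\int_P(1+H)\le C\mu(P)$, because $s^2b\ge L^{-2}$. By (4.5), Lemma 2.2 applies at each regular time in $I$. Integrating it in time gives

$$\int_P\varphi\Big(\cdot,\frac{|w-[w(t)]_B|}{2\rho}\Big)dz\le(C\theta+C_\theta e)\,\mu(P).\tag{4.10}$$

Apply (3.3) on $B$, from $t_1$ to a regular time in $I$ following $P_\rho(z)$. By (4.7), (4.9) and (4.10),

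$$\mu(P)\le\big(Ce^{2\nu}+C\theta+C_\theta e\big)\mu(P)+C\int_Pg.$$

Fix $\theta$ with $C\theta\le1/2$. It follows that $e+\mu(P)^{-1}\int_Pg\ge2\delta_0$ for a constant $\delta_0\in(0,1)$. The set $\{|Du|\le\delta_0s\}$ contributes at most $\delta_0$ to $e$. Together with (4.1), this proves (4.8).

**Step 5: stopping time.** We claim that

$$\int_{S_1\cap\{|Du|>s\}}H\le C\int_{S_4}G_s.\tag{4.11}$$

If $\int_{S_4}g\ge\mu(S_2)$, this follows from (4.6). Otherwise $\int_{S_2}H\le2K_0\mu(S_2)$, and by (4.2),

$$\int_{P_\rho(z)}H<K_1\mu(P_\rho(z))\quad\text{for }z\in S_1\text{ and }R/10\le\rho\le R.$$

Let $E=S_1\cap\{H>K_1s^2b\}$. By the differentiation theorem and continuity in $\rho$, almost every $z\in E$ has a largest radius $\rho_z\in(0,R/10)$ with $\int_{P_{\rho_z}(z)}H=K_1\mu(P_{\rho_z}(z))$. Then $\int_{P_\rho(z)}H\le K_1\mu(P_\rho(z))$ for $\rho_z\le\rho\le R$. In particular, (4.7) holds with $\rho=\rho_z$.

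The covering lemma gives disjoint cylinders $P_{2\rho_i}(z_i)\subset S_2$, with $\rho_i=\rho_{z_i}$, such that the $P_{10\rho_i}(z_i)$ cover almost all of $E$. By (4.8),

$$\int_EH\le K_1\sum_i\mu(P_{10\rho_i}(z_i))\le C\sum_i\int_{P_{2\rho_i}(z_i)}G_s\le C\int_{S_4}G_s.$$

On $(S_1\setminus E)\cap\{|Du|>s\}$ we have $H\le C\varphi(z,s)\le CG_s$. This proves (4.11).

**Step 6: summation.** Let

$$s\ge s_1:=\Big(\frac{160L^2}{r(r_2-r_1)}\Big)^{1/\beta},$$

so that $4d_s\le r(r_2-r_1)\le\operatorname{dist}(Q_{r_1},\partial Q_{r_2})$.

Choose a maximal $R$-separated set $\{x_j\}$ in the ball $B_{r_1}$. Let $\tau_j$ be the clock belonging to $x_j$, and consider the centers $z_{jk}=(x_j,\tau_j^{-1}(kR^2))$, $k\in\mathbb Z$. Their cylinders $S_1$ cover $Q_{r_1}$. Their cylinders $S_4$ have overlap at most $C(n)$, since the spatial balls have bounded overlap and, for fixed $j$, so do the time intervals.

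Keep only the centers whose $S_1$ meets $Q_{r_1}$. These lie in $Q_{r_2}$, at distance greater than $2d_s$ from its boundary. Summing (4.11) gives

$$\int_{Q_{r_1}\cap\{|Du|>s\}}H\le C\int_{Q_{r_2}}G_s\qquad\text{for all }s\ge s_1.\tag{4.12}$$

**Step 7: integration over levels.** Let $0<\varepsilon\le1$ and $k\ge1$. Put

$$V_k=\min\{|Du|,k\},\qquad\Psi(\rho)=\int_{Q_\rho}HV_k^\varepsilon\,dz.$$

The function $\Psi$ is bounded on $[r,2r]$. Multiply (4.12) by $\varepsilon s^{\varepsilon-1}$ and integrate over the possibly empty interval $s_1<s<k$. The left side is at least $\Psi(r_1)-s_1^\varepsilon\int_{Q_{2r}}H$.

By (1.2), $\int_0^\sigma\varphi(z,s)s^{-2}ds\le\frac L{p-1}\varphi(z,\sigma)/\sigma$. So the first term of $G_s$ contributes, pointwise, at most

$$\varepsilon\,(V_k/\delta_0)^\varepsilon\,|Du|\int_0^{|Du|/\delta_0}\frac{\varphi(z,s)}{s^2}\,ds\le C\varepsilon HV_k^\varepsilon.$$

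The term $g$ occurs only in case (a). There it contributes at most

$$H\int_0^\infty\varepsilon s^{\varepsilon-1}1_{\{|u|>s^{1-1/\kappa}\}}\,ds=HW.$$

Hence

$$\Psi(r_1)\le C\varepsilon\,\Psi(r_2)+\frac{C}{(r(r_2-r_1))^{1/\beta}}\int_{Q_{2r}}H+C\int_{Q_{2r}}HW.$$

Choose $\varepsilon_0\le1$ with $C\varepsilon_0\le1/2$. We use the standard iteration lemma [G, Lemma 6.1]: if a bounded $\Psi\ge0$ satisfies $\Psi(r_1)\le\frac12\Psi(r_2)+X(r_2-r_1)^{-1/\beta}+X'$ for all $r\le r_1<r_2\le2r$, then $\Psi(r)\le C_\beta(Xr^{-1/\beta}+X')$. Applying it and letting $k\to\infty$ completes the proof. ∎

## 5. Proofs of the main results

Since $H\le C(1+|Du|^q)$, we have

$$H^{1+\varepsilon/q}\le CH(1+|Du|^\varepsilon)\qquad(0<\varepsilon\le1).\tag{5.1}$$

**Proof of Theorem 3.** For $r\le1$, the rescaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$ preserves (1.1), (1.2) and (S$_\kappa$), with the same constants. So (i) follows from Proposition 4.1(a) with radius $1$. Part (ii) follows from Proposition 4.1(b) and (5.1). ∎

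**Proof of Theorem 2.** By Lemma 3.2, $H|u|^\delta\in L^1_{\rm loc}$. Apply Theorem 3(i) with $\kappa_0=\min\{\kappa,\frac{n+2}2\}$ in place of $\kappa$, and with $\varepsilon\le\varepsilon_0$ so small that $\varepsilon\kappa_0/(\kappa_0-1)\le\delta$. Then use (5.1). ∎

**Proof of Corollary 4.** If $\kappa(q-p)\le\alpha$ and $1\le s\le|x-y|^{-\kappa}$, then $|x-y|^\alpha s^q\le s^p$. Hence (S$_\kappa$) holds.

In cases 1 and 2, take $\kappa=\alpha/(q-p)$. Then $\kappa>1$ means $q-p<\alpha$, and (1.5) means $q-p<m(p+\alpha)/n$. So Theorem 2 applies. In cases 3 and 4, use Theorem 3(ii) with $\kappa=1$ and $\kappa=1-\gamma$ respectively.

For the variable exponent, log-Hölder continuity bounds $s^{|p(x,t)-p(y,t)|}$ on $1\le s\le|x-y|^{-\kappa}$ for each fixed $\kappa$. So Theorem 2 applies with $\kappa=\frac{n+2}2$. ∎

**Proof of Theorem 1.** Put $\kappa=\frac{n+2}2$. If $\lambda=\varphi(z,s)$, then $\lambda|Q_\rho^\lambda(z)|=c_ns^2\rho^{n+2}$. On an admissible cylinder, intrinsic (A1) gives $\varphi^{-1}(z',\lambda)\approx\varphi^{-1}(z,\lambda)$. Therefore

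$$\varphi(\cdot,s)\approx\lambda\ \text{ on }Q^\lambda_\rho(z)\quad\text{if }\ \lambda=\varphi(z,s)\ge1,\quad c_ns^2\rho^{n+2}\le1,\quad Q_\rho^\lambda(z)\Subset\Omega_T.\tag{5.2}$$

*Choice of cylinders.* Let

$$E=\int_{Q_{2r}}(H+1)\le1,\qquad\bar H=E/|Q_{2r}|\ge1,\qquad\lambda_0=(\mathcal D^-)^{-1}(\bar H).$$

By (1.2), $\mathcal D(z,1)\approx1$ and $\mathcal D(z,\theta\sigma)\ge c\theta^{p_0}\mathcal D(z,\sigma)$ for $\theta\ge1$, where $p_0=\min\{\frac2q,\frac{n+2}2-\frac np\}>0$. Hence $\lambda_0\ge c$. Put $\lambda=C_1\lambda_0$, where $C_1\ge2$ is a large constant. Then $\mathcal D(z,\lambda)\ge cC_1^{p_0}\bar H$ on $Q_{2r}$.

For $z\in Q_r$ define $s_z$, $\rho_z$, $T_z$ and $U_z$ by

$$\varphi(z,s_z)=\lambda,\qquad c_ns_z^2\rho_z^{n+2}=E,\qquad T_z=\rho_z^2s_z^2/\lambda,\qquad U_z=Q^\lambda_{\rho_z}(z).$$

Thus $|U_z|=E/\lambda$. A direct computation gives

$$\max\Big\{\Big(\frac{\rho_z}{2r}\Big)^{n+2},\Big(\frac{T_z}{4r^2}\Big)^{\frac{n+2}2}\Big\}=\frac{\bar H}{\mathcal D(z,\lambda)}\le CC_1^{-p_0}.\tag{5.3}$$

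For large $C_1$ we thus have $\lambda\ge1$ and $U_z\subset Q_{2r}$. By (5.2), $\varphi(\cdot,s_z)\approx\lambda$ on $U_z$, with constants independent of $C_1$.

*Rescaling.* Fix $z=(x,t)\in Q_r$ and put $\ell=\rho_z/3$. The map $\Phi(y,\sigma)=(x+\ell y,\ t+\ell^2s_z^2\sigma/\lambda)$ sends $Q_3(0)$ onto $U_z$. Define

$$\tilde u=\frac{u\circ\Phi}{\ell s_z},\qquad\tilde F=\frac{s_z}\lambda F\circ\Phi,\qquad\tilde\varphi(\cdot,\xi)=\frac{\varphi(\Phi(\cdot),s_z\xi)}\lambda,\qquad\tilde H=\frac{H\circ\Phi}\lambda.$$

Then $\partial_\sigma\tilde u=\operatorname{div}\tilde F$. The conditions (1.1) and (1.2) hold on $Q_3$ with controlled constants, and $(\tilde H)_{Q_3}\le1$.

We check (S$_\kappa$) for $\tilde\varphi$. Let $z'=\Phi(y',\sigma)$ and $z''=\Phi(y'',\sigma)$ lie in $U_z$, and let $1\le\xi\le|y'-y''|^{-\kappa}$. Put

$$s=s_z\xi,\qquad\rho=\rho_z\xi^{-1/\kappa},\qquad\lambda'=\varphi(z',s)\ge c\lambda\xi^p.$$

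Then $c_ns^2\rho^{n+2}=E\le1$ and $z''\in Q^{\lambda'}_\rho(z')$. This cylinder has radius at most $\rho_z$. Its half-height is

$$\rho^2s^2/\lambda'\le C\xi^{2-p-2/\kappa}T_z\le CT_z.$$

By (5.3), we can fix $C_1$, depending only on the data and $\beta_0$, so that every such cylinder lies in $Q_{2r}$ and $\lambda'\ge1$. Now (5.2) gives $\varphi(z'',s)\approx\varphi(z',s)$, which is (S$_\kappa$) for $\tilde\varphi$.

Enlarging the range of $s$ by bounded factors changes only the constant in (S$_\kappa$). So this also shows that intrinsic (A1) implies (S$_{(n+2)/2}$) locally, as claimed in Section 1.3.

Apply Proposition 4.1(c) and (5.1) to $\tilde u$ on $Q_2\Subset Q_3$, and scale back. With $\varepsilon=\varepsilon_0/q$ and $\theta U_z:=Q^\lambda_{\theta\rho_z}(z)$, we get

$$\int_{\frac13U_z}H^{1+\varepsilon}\le C\lambda^\varepsilon\int_{U_z}H.\tag{5.4}$$

*Covering.* If $U_z$ and $U_{z'}$ meet, then $\varphi(\cdot,s_z)\approx\lambda\approx\varphi(\cdot,s_{z'})$ at a common point. Hence $s_z\approx s_{z'}$, and so $\rho_z\approx\rho_{z'}$ and $T_z\approx T_{z'}$. We can therefore fix a small $\theta>0$ such that $z'\in\frac13U_z$ whenever $\theta U_z$ meets $\theta U_{z'}$.

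Take a maximal disjoint family $\{\theta U_{z_i}\}$ with $z_i\in Q_r$. The sets $\frac13U_{z_i}$ cover $Q_r$. All the $U_{z_i}$ have the same volume, and those containing a given point lie in a fixed dilate of any one of them. So they have bounded overlap. Summing (5.4) proves (1.4). ∎

## 6. Proof of Proposition 5

The idea is that thin tubes in the $q$-phase carry large boundary values into the interior.

Let $d=n-1$ and $x=(x',x_n)$. Denote balls in $\mathbb R^d$ by $B'$, and let $\Omega=B_1'\times(-1,1)$. For $k\ge1$ put

$$r_k=2^{-k-4},\qquad y_k=8r_ke_1,\qquad M_k=k^{-2}r_k^{1-d/p}.$$

The balls $B'_{2r_k}(y_k)$ are disjoint and lie in $B'_{1/2}$. Fix $\zeta\in C_c^\infty(B_2')$ with $\zeta=1$ on $B_1'$, and define

$$a(x)=\Big(\sum_k(r_k-|x'-y_k|)_+\Big)^\alpha,\qquad u_0(x)=\sum_kM_k\,\zeta\Big(\frac{x'-y_k}{r_k}\Big).$$

Then $a\in C^{0,\alpha}$, $u_0\in W^{1,p}(\Omega)$, and $a|Du_0|^q=0$ almost everywhere.

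By the direct method, the functional $\int_\Omega(\frac1p|Dv|^p+\frac aq|Dv|^q)\,dx$ has a minimizer $u$ of finite energy in $u_0+W^{1,p}_0(\Omega)$. It satisfies the Euler–Lagrange equation in distributions. It lies in $L^2(\Omega)$ because $p>\frac{2n}{n+2}$. Thus it is a stationary weak solution.

Let $D_k=B'_{r_k/2}(y_k)$ and $m_k(x_n)=(u(\cdot,x_n))_{D_k}$. This function is absolutely continuous, and $m_k(\pm1)=M_k$. Since $a\ge(r_k/2)^\alpha$ on $D_k\times(-1,1)$, Hölder's inequality gives

$$|m_k(x_n)-M_k|\le C\Big(r_k^{-d}\int_{D_k\times(-1,1)}|Du|^q\,dx\Big)^{1/q}\le Cr_k^{-(d+\alpha)/q}.$$

The assumption on $q$ is equivalent to $(d+\alpha)/q<d/p-1$. So $m_k\ge M_k/2$ on $(-1,1)$ for all large $k$.

Suppose that $Du\in L^{\tilde p}_{\rm loc}$ for some $\tilde p\in(p,d)$. For almost every $x_n$, the Sobolev embedding in $\mathbb R^d$ then gives $u(\cdot,x_n)\in L^{d\tilde p/(d-\tilde p)}(B'_{1/2})$. By Hölder's inequality,

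$$m_k(x_n)\le C(x_n)\,r_k^{1-d/\tilde p}=o(M_k)\qquad(k\to\infty).$$

This contradicts $m_k\ge M_k/2$. ∎
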